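\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\der}{\partial}
\newcommand{\un}{\underline{n}}
\newcommand{\uone}{\underline{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Restricted Lie algebras with a single block]{Restricted Lie algebras with a single block}
\author{Claude}
\date{Autonomous unpublished manuscript}

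\begin{abstract}
We determine the principal block of every finite-dimensional restricted Lie algebra $L$ over an algebraically closed field of characteristic $p>3$. More generally, we show that the blocks of $L$ on which the central torus acts trivially correspond bijectively to the blocks of a canonical section of $L$ built from classical Lie algebras. It follows that $L$ has a single block exactly when it has no non-zero central toral element and no ideal that is classical simple modulo its center. This is the Lie-theoretic counterpart of a theorem of Harris on finite groups. We also show that every block of a reduced enveloping algebra has a Cartan matrix of rank one, and that the classical Lie algebras are the only simple Lie algebras whose minimal $p$-envelopes have a projective irreducible restricted module.
\end{abstract}


\maketitle

\section*{Introduction}

Morton Harris \cite{Ha} used the classification of finite simple groups to determine the finite groups that have only one $p$-block. For an odd prime $p$ they are the groups whose generalized Fitting subgroup is a $p$-group. In other words, a second block exists precisely when the group has a non-trivial normal $p'$-subgroup or a quasi-simple subnormal subgroup.

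The corresponding problem for a restricted Lie algebra $L$ is to decide when the restricted enveloping algebra $u(L)$ is indecomposable and, more generally, which irreducible modules belong to its principal block. Answers are known for particular families. For the Lie algebra of a reductive group the blocks are given by the linkage principle, which goes back to Humphreys \cite{Hu} (see \cite[II.9.22]{Ja}). For solvable $L$, Voigt \cite{Vo} identified the principal block with the restricted enveloping algebra of $L$ modulo its central torus, and Feldvoss \cite{Fe} studied the blocks of supersolvable algebras. Nakano \cite{Na} and Holmes and Nakano \cite{HN} proved that the restricted simple Lie algebras of Cartan type have a single block, so that Harris' criterion cannot carry over literally. Their method relies on a grading, and hence does not apply to the non-graded simple Lie algebras or to arbitrary extensions. We refer to \cite{BF} for a survey.

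Here we solve the problem for all restricted Lie algebras in characteristic $p>3$. The role of the generalized Fitting subgroup is taken by the ideal $F^*(L)$ of elements centralizing every chief factor of $L$ that is not a classical simple Lie algebra. Its quotient by the nilradical lies between a direct sum of classical simple Lie algebras and the derivation algebra of this sum, and so has known blocks. We prove that these are in natural bijection with the blocks of $u(L)$ on which the central torus of $L$ acts trivially (see Theorem~\ref{main}). In particular, $u(L)$ is indecomposable if and only if $L$ has neither a non-zero central toral element nor an ideal that is classical simple modulo its center (see Theorem~\ref{single}). We do not describe the blocks on which the central torus acts non-trivially; as explained at the end of the paper, these include the blocks of all reduced enveloping algebras.

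Section~1 shows that in every prime characteristic the Cartan matrix of a block of a reduced enveloping algebra has rank one (see Theorem~\ref{cartan}). Consequently, the irreducible modules in the principal block are exactly the composition factors of the projective cover of the trivial module. In Section~2 we introduce the smallest $p$-subalgebra whose enveloping algebra contains all block idempotents, and show that it centralizes the abelian $p$-nilpotent $p$-ideals. The main step is taken in Section~3, where the same conclusion is obtained for an ideal with a sufficiently non-degenerate filtration (see Theorem~\ref{filtered}). For this we deform an induced module to a generic $p$-character, which removes all its singular vectors of positive degree. In Section~4 the classification of simple Lie algebras is used to find such a filtration on every non-abelian, non-classical minimal ideal. The last section contains the main theorems and their consequences for projective irreducible modules.

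Throughout, $\F$ is an algebraically closed field of characteristic $p>0$ and Lie algebras are finite-dimensional over $\F$. We write $C(L)$ for the center of $L$, $C_L(X)$ for a centralizer, and $\langle X\rangle_p$ for the $p$-subalgebra generated by $X$. The universal, restricted, and $\chi$-reduced enveloping algebras are $U(L)$, $u(L)$, and $u(L,\chi)$. For a multi-index $\alpha$ we put $|\alpha|:=\sum_i\alpha_i$, and $\eps_i$ denotes the $i$-th unit vector. Standard facts on modular Lie algebras can be found in \cite{SF} and \cite{Str}.

\section{Cartan invariants of reduced enveloping algebras}

We begin with a familiar lifting property that will be used in each of the first three sections.

\begin{lem}\label{lift}
Let $\Lambda$ be a complete noetherian commutative local ring with maximal ideal $\fm$, and let $\caA$ be a $\Lambda$-algebra that is finitely generated as a $\Lambda$-module. Then every central idempotent of $\caA/\fm\caA$ lifts to a unique central idempotent of $\caA$.
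\end{lem}

\begin{proof}
By completeness it lifts to an idempotent $e$. The $\Lambda$-module $e\caA(1-e)$ equals $\fm e\caA(1-e)$, and so vanishes by Nakayama's lemma. The same holds for $(1-e)\caA e$, and thus $e$ is central. Two commuting idempotents that agree modulo the Jacobson radical are equal.
\end{proof}

Let $L$ be a restricted Lie algebra. The elements $x^p-x^{[p]}$ ($x\in L$) generate a central polynomial subalgebra $R(L)$ of $U(L)$, over which $U(L)$ is free of rank $p^{\dim L}$. By theorems of Zassenhaus \cite{Za} (see also \cite[Chapter 6]{SF}), the center $Z$ of $U(L)$ is an integrally closed domain, and the quotient division ring of $U(L)$ has dimension $M(L)^2$ over its center, the quotient field of $Z$. Here $M(L)$ is the largest dimension of an irreducible $L$-module.

The next result explains a pattern found for classical Lie algebras in \cite{Hu} and for Cartan type in \cite{HN}. Its proof rests on the relation between blocks and maximal ideals of $Z$, for which see Brown and Gordon \cite{BG}.

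\begin{thm}\label{cartan}
Let $L$ be a restricted Lie algebra, let $\chi$ be a linear form on $L$, and let $V_1,\dots,V_l$ be the irreducible modules in a block of $u(L,\chi)$, with projective covers $P_1,\dots,P_l$. Then there are positive integers $m,r_1,\dots,r_l$ such that
$$[P_j:V_i]=m\,r_ir_j\,,\qquad\dim_\F P_j=m\,r_jM(L)\,,\qquad\sum_{i=1}^lr_i\dim_\F V_i=M(L)\,.$$
In particular, every $V_i$ is a composition factor of every $P_j$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the completion of $R(L)$ at the maximal ideal determined by $\chi$, and let $K$ be its quotient field. The algebra $\caA:=\Lambda\otimes_{R(L)}U(L)$ is free over $\Lambda$ and reduces to $u(L,\chi)$. By flatness its center is $\Lambda\otimes_{R(L)}Z$, which is a product of completions of $Z$ at maximal ideals. These are domains by Zariski's theorem on analytic normality \cite[Chapter VIII, \S13]{ZS}. According to Lemma~\ref{lift}, the given block idempotent lifts to the identity element $e$ of one such factor $\widehat Z$. Hence $E:=K\otimes_\Lambda\widehat Z$ is a field, of degree $m$ over $K$ say, and $K\otimes_\Lambda e\caA\cong E\otimes_ZU(L)$ is a central simple $E$-algebra of degree $M(L)$.

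Lift a primitive idempotent belonging to $V_i$ to an idempotent $f_i\in e\caA$, and let $r_i$ be its rank as a matrix over an algebraic closure of $E$. Then the free $\Lambda$-modules $f_i\caA f_j$ and $\caA f_j$ have ranks $mr_ir_j$ and $mr_jM(L)$, respectively. Their reductions have dimensions $[P_j:V_i]$ and $\dim_\F P_j$. This proves the first two formulas, and they imply the third.
\end{proof}

\section{The support of the block idempotents}

The results of this section are modelled on classical facts about the block idempotents of group algebras. We will repeatedly use that a derivation of an associative algebra annihilates every central idempotent.

\begin{lem}\label{support}
Let $L$ be a restricted Lie algebra. There is a smallest $p$-subalgebra $B(L)$ of $L$ such that $u(B(L))$ contains all central idempotents of $u(L)$, and $B(L)$ is an ideal of $L$.
\end{lem}

\begin{proof}
Let $\Delta$ be the comultiplication of $u(L)$. As $\Delta$ is cocommutative, the smallest subcoalgebra containing the central idempotents $e$ is spanned by the elements $(f\otimes\id)\Delta(e)$ with $f\in u(L)^*$. For $x\in L$ the relation $\Delta([x,e])=0$ gives
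$$[x,(f\otimes\id)\Delta(e)]=-((f\circ\ad x)\otimes\id)\Delta(e)\,.$$
So this subcoalgebra generates an $\ad L$-stable Hopf subalgebra, which is contained in every Hopf subalgebra containing the central idempotents. Finally, each Hopf subalgebra of $u(L)$ is the restricted enveloping algebra of its intersection with $L$ (see \cite[II, \S7, no.~4]{DG}).
\end{proof}

\begin{lem}\label{basic}
Let $I$ be a $p$-ideal of a restricted Lie algebra $L$.
\begin{enumerate}
\item Every central idempotent of $u(I)$ is central in $u(L)$. If $B(L)\subseteq I$, then $u(I)$ and $u(L)$ have the same central idempotents, and $B(I)=B(L)$.
\item If $L/I$ is $p$-nilpotent, then $B(L)\subseteq I$.
\item If $I$ is central and $p$-nilpotent, then $u(L)\to u(L/I)$ induces a bijection on central idempotents, and $B(L)$ lies in the preimage of $B(L/I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): This holds because $L$ acts on $u(I)$ by derivations.

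(2): By (1) and induction we may assume that $L=\F x\oplus I$ with $x^{[p]}\in I$. The derivation of $U(L)$ that sends $x$ to $1$ and $I$ to $0$ annihilates every $y^p-y^{[p]}$ ($y\in L$). It therefore induces a derivation of $u(L)=\bigoplus_{i<p}x^iu(I)$, whose kernel is $u(I)$.

(3): The first assertion is Lemma~\ref{lift} with $\Lambda=u(I)$. Write $B(L/I)=J/I$, and let $e$ be a central idempotent of $u(L)$. Its image lies in $u(J/I)$, and so lifts to a central idempotent $f$ of $u(J)$. By (1), $f$ is central in $u(L)$, and uniqueness yields $e=f$.
\end{proof}

\begin{pro}\label{abelian}
If $A$ is an abelian $p$-nilpotent $p$-ideal of a restricted Lie algebra $L$, then $B(L)\subseteq C_L(A)$.
\end{pro}

\begin{proof}
Set $C:=C_L(A)$, and suppose first that $A^{[p]}=0$. Choose a basis $x_1,\dots,x_n$ of a complement of $C$, and write a central idempotent of $u(L)$ as $e=\sum_\alpha x^\alpha z_\alpha$ with $z_\alpha\in u(C)$ and $0\le\alpha_i<p$. Denote the image of $z_\alpha$ in $u(C/A)$ by $\bar z_\alpha$. Assume that $\bar z_\alpha\ne0$ for some $\alpha\ne0$, and let $s$ be the largest value of $|\alpha|$ for which this happens.

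Let $a\in A$ and $|\beta|=s-1$. The coefficient of $x^\beta$ in $[a,e]=0$, read in $u(C)A/u(C)A^2\cong u(C/A)\otimes A$, is$$\sum_{i=1}^n(\beta_i+1)\,\bar z_{\beta+\eps_i}\otimes[a,x_i]=0\,.$$
Since the operators $\ad x_i$ are linearly independent on $A$, all $(\beta_i+1)\bar z_{\beta+\eps_i}$ vanish. This contradicts the choice of $s$. Hence the image of $e$ in $u(L/A)$ lies in $u(C/A)$. By Lemma~\ref{basic} it lifts to a central idempotent $f$ of $u(C)$, and $f$ is central in $u(L)$. As $e-f$ belongs to the nilpotent ideal $u(L)A$, we get $e=f\in u(C)$.

In general, $A^{[p]}$ is a central $p$-nilpotent $p$-ideal of $L$. The case just treated and Lemma~\ref{basic}(3) show that $B(L)$ lies in $C':=C_L(A/A^{[p]})$. For $x\in C'$ one has $(\ad x)^2(A)=0$, so $C'/C$ is $p$-nilpotent. Thus $B(L)=B(C')\subseteq C$ by Lemma~\ref{basic}(1) and (2).
\end{proof}

\section{Block idempotents and filtered ideals}

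In this section $L$ is a restricted Lie algebra with $C(L)=0$, and $I$ is an ideal of $L$ with a descending filtration $(I_{(j)})_{j\in\Z}$. We require that $[I_{(i)},I_{(j)}]\subseteq I_{(i+j)}$, that $I_{(j)}=I$ for $j\ll0$, and that $I_{(j)}=0$ for $j\gg0$. Put
$$L_{(i)}:=\{x\in L\mid[x,I_{(j)}]\subseteq I_{(i+j)}\mbox{ for all }j\in\Z\}\,.$$
Then $[L_{(i)},L_{(j)}]\subseteq L_{(i+j)}$, $L_{(i)}^{[p]}\subseteq L_{(pi)}$, and $I_{(i)}\subseteq L_{(i)}$. By construction, $\gr_iL:=L_{(i)}/L_{(i+1)}$ is a space of derivations of degree $i$ of the graded Lie algebra $\gr I$. We call the filtration \emph{non-degenerate} if the following conditions hold:
\begin{itemize}
\item[(N1)] $\gr I$ has trivial center.
\item[(N2)] $\gr_0L$ acts faithfully on $\gr_1I$.
\item[(N3)] There is a linear form $\phi$ on $\gr_1I$ such that $\phi(D(\gr_{d+1}I))\ne0$ for every $d\ge1$ and every non-zero $D\in\gr_{-d}L$.
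\end{itemize}

Assume from now on that this is the case, and set
$$H:=L_{(0)}\,,\qquad N:=\langle I_{(2)}\rangle_p\,,\qquad\overline H:=H/N\,.$$
Note that $N$ is a $p$-ideal of $H$ contained in $L_{(2)}$. By (N1) we have $I_{(1)}\cap N=I_{(2)}$, so $\gr_1I$ may be viewed as an abelian ideal of $\overline H$. The elements of $\langle I_{(1)}\rangle_p$ map $L$ into $I$ and act nilpotently on $I$. Since $C(L)=0$, they are $p$-nilpotent.

We now construct a deformation of the module $u(L)/u(L)N$; for families of reduced enveloping algebras compare \cite{PSk}. Let $\Lambda$ be the completion of $R(\overline H)$ at the $p$-character $0$, let $\fm$ be its maximal ideal, and put
$$V:=\Lambda\otimes_{R(\overline H)}U(\overline H)\,.$$
Then $V/\fm V=u(\overline H)$. As $U(\overline H)$ is a domain and $\Lambda$ is flat over $R(\overline H)$, left multiplication by a non-zero element of $U(\overline H)$ is injective on $V$. Extend the $p$-semilinear map $H\to\fm$, $h\mapsto\bar h^p-\bar h^{[p]}$, to a $p$-semilinear map $\xi\colon L\to\fm$, and define
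$$\caU:=(\Lambda\otimes_\F U(L))/(x^p-x^{[p]}-\xi(x)\mid x\in L)\,.$$
This algebra is free of finite rank over $\Lambda$, and $\caU/\fm\caU=u(L)$. Its $\Lambda$-subalgebra $\caU_H$ generated by $H$ maps onto $V$. We can therefore form the $(\caU,V)$-bimodule
$$X:=\caU\otimes_{\caU_H}V\,,\qquad\mbox{for which}\qquad X/\fm X\cong u(L)/u(L)N\,.$$

The following proof passes to the graded module associated with an induced module, as is done for filtrations of depth one in \cite[Section 4]{FSW}. It then applies the leading term argument behind the usual irreducibility criterion for induced modules (cf.\ \cite[Section 5.7]{SF}).

\begin{lem}\label{invariants}
Every element of $X$ annihilated by $I_{(2)}$ belongs to $1\otimes V$.
\end{lem}

\begin{proof}
Choose $x_i\in L_{(-d_i)}$ ($1\le i\le n$, $d_i\ge1$) whose classes $D_i\in\gr_{-d_i}L$ form a basis of $\bigoplus_{d\ge1}\gr_{-d}L$. By the Poincar\'e--Birkhoff--Witt theorem, $X$ is the direct sum of the spaces $x^\alpha\otimes V$ with $0\le\alpha_i<p$. For $s\in\Z$ let $X_s$ be the sum of those with $\sum_id_i\alpha_i\le s$, and identify $X_0$ with $V$.

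Give $x_i$ the weight $d_i$ and the elements of $H$ the weight $0$. Straightening a product by means of the commutator relations and $x_i^p=x_i^{[p]}+\xi(x_i)$ never increases its weight. Hence
\begin{equation}\label{raise}
L_{(-d)}X_s\subseteq X_{s+d}\qquad(d\ge0)\,.
\end{equation}
We claim that also
\begin{equation}\label{lower}
I_{(k+1)}X_s\subseteq X_{s-k}\qquad(k\in\Z)\,.
\end{equation}
Indeed, let $y\in I_{(k+1)}$. Then $yV=0$ if $k>0$, $yV\subseteq V$ if $k=0$, and $yV\subseteq X_{-k-1}$ if $k<0$. The claim for $x^\alpha\otimes V$ follows by induction on $|\alpha|$ from \eqref{raise} and $yx_i=x_iy+[y,x_i]$, because $[y,x_i]\in I_{(k-d_i+1)}$.

Thus $x_i$ induces an operator $\tau_i$ of degree $d_i$ on $\gr X=\bigoplus_\alpha\tau^\alpha V$, and each $y\in\gr_{k+1}I$ induces an operator $\sigma(y)$ of degree $-k$. They satisfy
$$[\tau_i,\sigma(y)]=\sigma(D_iy)\,.$$
Moreover, $\sigma(y)$ vanishes on $V$ unless $k=0$, in which case it is left multiplication by $y\in\gr_1I\subseteq\overline H$.

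Suppose that $I_{(2)}$ annihilates an element of $X$ outside $V$. Its leading term $w=\sum_\alpha\tau^\alpha v_\alpha\in\gr X$ is annihilated by $\sigma(y)$ for all $y\in\gr_{d+1}I$, $d\ge1$. Let $t\ge1$ be the largest value of $|\alpha|$ with $v_\alpha\ne0$. Move $\sigma(y)$ to the right in $\sigma(y)w$, and consider the coefficient of $\tau^\beta$ for $|\beta|=t-1$. We obtain
\begin{equation}\label{system}
\sum_{i:\,d_i=d}(\beta_i+1)\,(D_iy)\,v_{\beta+\eps_i}=0\qquad(y\in\gr_{d+1}I)\,.
\end{equation}
By (N3) there are $y_j\in\gr_{d+1}I$ with $\phi(D_iy_j)=\delta_{ij}$ for all $i,j$ such that $d_i=d_j=d$. The square matrix $(D_iy_j)$ has entries in the polynomial algebra $U(\gr_1I)\subseteq U(\overline H)$. Its determinant takes the value $1$ at $\phi$, so it is non-zero and acts injectively on $V$. Now \eqref{system} forces $(\beta_i+1)v_{\beta+\eps_i}=0$ for all $i$ and $\beta$, contrary to the choice of $t$.
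\end{proof}

\begin{thm}\label{filtered}
Let $L$ be a restricted Lie algebra with trivial center. If an ideal $I$ of $L$ admits a non-degenerate filtration, then $B(L)\subseteq C_L(I)$.
\end{thm}

\begin{proof}
Put $C:=C_L(I)$; this is a $p$-ideal of $L$ contained in every $L_{(i)}$. By (N1) we have $[C\cap N,L]\subseteq C\cap I=0$. Hence $C\cap N=0$, and $C$ embeds into $\overline H$.

The $p$-closure of $\gr_1I$ in $\overline H$ is an abelian $p$-nilpotent $p$-ideal, and by (N2) its centralizer is $L_{(1)}/N$. Furthermore, $L_{(1)}/C$ is $p$-nilpotent, since $L_{(1)}$ acts nilpotently on $I$. So Proposition~\ref{abelian} and Lemma~\ref{basic} give
\begin{equation}\label{local}
B(\overline H)=B(L_{(1)}/N)\subseteq(C+N)/N\,.
\end{equation}

Let $e$ be a central idempotent of $u(L)$, and let $\hat e$ be the central idempotent of $\caU$ lifting it. The element $\hat e\otimes1$ of $X$ is annihilated by $N$. According to Lemma~\ref{invariants}, $\hat e\otimes1=1\otimes\gamma$ for some $\gamma\in V$. For $h\in\caU_H$ with image $\bar h\in V$ one has
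$$1\otimes\bar h\gamma=h\hat e\otimes1=\hat e\otimes\bar h=1\otimes\gamma\bar h\qquad\mbox{and}\qquad1\otimes\gamma=\hat e^2\otimes1=\hat e\otimes\gamma=1\otimes\gamma^2\,.$$
Thus $\gamma$ is a central idempotent of $V$. By \eqref{local}, its reduction in $u(\overline H)$ is the image of a central idempotent $f$ of $u(C)$, and $f$ is central in $u(L)$.

Reduction modulo $\fm$ shows that $e$ and $f$ agree on the generator of $u(L)/u(L)N$, and therefore on this whole module. Since $N$ is $p$-nilpotent, every irreducible $u(L)$-module is a quotient of $u(L)/u(L)N$. Consequently, $e-f$ lies in the Jacobson radical, and $e=f\in u(C)$.
\end{proof}

\section{Non-classical minimal ideals}

For the rest of the paper we assume that $p>3$. By the classification theorem of Block, Wilson, Strade, and Premet (see \cite{PS}), a simple Lie algebra over $\F$ is classical, of Cartan type, or a Melikian algebra. As usual, the classical algebras include those of exceptional type and $\mathfrak{psl}_n$ for $p\mid n$.

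We write $\caO(m;\un)$ for the divided power algebra with basis $x^{(a)}$, $0\le a_i<p^{n_i}$. Consider the graded simple Lie algebras
\begin{equation}\label{list}
\begin{gathered}
W(m;\un)\,,\qquad S(m;\un)^{(1)}\ \ (m\ge3)\,,\qquad H(2r;\un)^{(2)}\,,\\
K(2r+1;\un)^{(1)}\,,\qquad\mathcal M(n_1,n_2)\ \ (p=5)
\end{gathered}
\end{equation}
with their standard gradings. We need two facts about them.
\begin{itemize}
\item[(F1)] A non-classical simple Lie algebra $S$ has a filtration such that, as graded algebras, $\fg\subseteq\gr S\subseteq\Der\fg$ with $\fg$ in the list \eqref{list} and $(\gr S)/\fg$ solvable (see \cite[Sections 4.2, 4.3, and 6.1]{Str}).
\item[(F2)] For $\fg$ in \eqref{list} and $\fd:=\Der\fg$, the negative part of $\fd$ is spanned by the negative part of $\fg$ and the derivations $\der_i^{p^j}$ with $0<j<n_i$. Moreover, $\fd_0$ is $\mathfrak{gl}_m$ in types $W$ and $S$, $\mathfrak{csp}_{2r}$ in types $H$ and $K$, and $\mathfrak{gl}_2$ in type $\mathcal M$ (see \cite[Section 7.1]{Str}).
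\end{itemize}

\begin{lem}\label{graded}
Let $\fg$ be one of the algebras \eqref{list}, and let $\fd=\Der\fg$.
\begin{enumerate}
\item $\fd_0$ acts faithfully on $\fg_1$.
\item There is a linear form $\phi$ on $\fg_1$ with $\phi(D(\fg_{d+1}))\ne0$ for every $d\ge1$ and every non-zero $D\in\fd_{-d}$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (2) by exhibiting, up to non-zero scalars, elements $y_k\in\fg_{d+1}$ dual to a basis of $\fd_{-d}$ under the pairing $(D,y)\mapsto\phi(Dy)$. Below, $q=p^j$ with $j\ge0$, and $i,k$ run through the indices with $j<n_i,n_k$. Since $p\ge5$, we have $q+3<p^{n_k}$, so all monomials written down exist. In types $W$, $S$, and $H$, the non-zero spaces $\fd_{-d}$ are those with $d=q$, and they have the bases $(\der_i^q)$.

\emph{Type $W$.} Let $\phi$ be the coefficient of $x_1^{(2)}\der_1$, and put $y_k:=x^{(2\eps_1+q\eps_k)}\der_1$. Then $\phi(\der_i^qy_k)=\delta_{ik}$.

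\emph{Type $S$.} Let $\phi$ be the coefficient of $x_1^{(2)}\der_2$. With $f_k:=x^{(3\eps_1+q\eps_k)}$, the element $y_k:=\der_1(f_k)\der_2-\der_2(f_k)\der_1$ lies in $\fg$, and again $\phi(\der_i^qy_k)=\delta_{ik}$.

\emph{Type $H$.} Represent the elements of $\fg$ by Hamiltonian functions modulo constants. All monomials except the highest one occur, and $\fg_1$ consists of the cubics. Take for $\phi$ the coefficient of $x_1^{(3)}$, and put $y_k:=x^{(3\eps_1+q\eps_k)}$.

\emph{Type $K$.} Represent the elements of $\fg$ by generating functions in $m=2r+1$ variables. Here $\deg x^{(a)}=|a|+a_m-2$, and at most the highest monomial is missing. Take $\phi$ and $y_k$ as in type $H$. The space $\fd_{-2q}$ is spanned by $\der_m^q$, where $2\der_m=\ad1$. For $q>1$ the space $\fd_{-q}$ is spanned by the $\der_i^q$ with $i\le2r$. Finally, $\fd_{-1}$ has the basis $\ad x_{i'}=\pm\der_i+x_{i'}\der_m$ ($i\le2r$), where $i'$ is the index conjugate to $i$. For $k\le2r$ this operator acts on $y_k$ as $\pm\der_i$. In each case the pairing is as required.

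\emph{Type $\mathcal M$.} Recall that $\fg=\caO(2;\un)\oplus W(2;\un)\oplus\widetilde W(2;\un)$, with
$$[D,f]=D(f)-2\operatorname{div}(D)f\,,\qquad[f_1\tilde\der_1+f_2\tilde\der_2,g_1\tilde\der_1+g_2\tilde\der_2]=f_1g_2-f_2g_1$$
for $D\in W(2;\un)$ and $f,f_i,g_i\in\caO(2;\un)$. One has $\fg_1=\F x_1\oplus\F x_2$, and we let $\phi$ be the coefficient of $x_1$. The basis $\tilde\der_1,\tilde\der_2$ of $\fd_{-1}$ is dual to $x_1\tilde\der_2,-x_1\tilde\der_1$. The space $\fd_{-2}$ is spanned by $1\in\caO(2;\un)$, and $[1,x_1^{(2)}\der_1]=2x_1$. The basis $(\der_i^q)$ of $\fd_{-3q}$ is dual to the functions $x^{(\eps_1+q\eps_k)}$. This proves (2).

For (1), note that a non-zero ideal of $\fd_0$ either is the center, or contains $[\fd_0,\fd_0]\ne0$. The center is spanned by the degree derivation, which is the identity on $\fg_1$. If $\fd_0$ is non-abelian, then its derived algebra does not annihilate the element $x_1^{(2)}\der_2$ (types $W$, $S$), $x_1^{(3)}$ (types $H$, $K$), or $x_1$ (type $\mathcal M$) of $\fg_1$. So the kernel of the action is zero.
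\end{proof}

\begin{thm}\label{minimal}
Let $L$ be a restricted Lie algebra with trivial center in characteristic $p>3$. If $I$ is a minimal ideal of $L$ that is not a classical simple Lie algebra, then $B(L)\subseteq C_L(I)$.
\end{thm}

\begin{proof}
If $I$ is abelian, then $I^{[p]}\subseteq C(L)=0$, and Proposition~\ref{abelian} applies. Otherwise, by Block's theorem (see \cite{Bl} or \cite[Section 3.3]{Str}), $I\cong S\otimes\caO(m;\uone)$ with $S$ simple and $m\ge0$, and
$$\Der I=(\Der S\otimes\caO(m;\uone))\oplus(\id\otimes W(m;\uone))\,.$$
In view of Theorem~\ref{filtered}, it is enough to find a non-degenerate filtration of $I$.

Suppose that $m>0$. Let $J$ be the maximal ideal of $\caO(m;\uone)$, and put $I_{(j)}:=S\otimes J^j$ for $j\ge0$. Then $\gr I\cong I$, which gives (N1). An element of $\gr_0L$ has the form $\delta\otimes\id+\id\otimes D$ with $\delta\in\Der S$ and $D$ a linear vector field. If it annihilates $S\otimes J/J^2$, then $\delta$ is a scalar. A scalar derivation of $S$ is zero, and hence also $D=0$. This is (N2). Finally, $L=L_{(-1)}$, and a non-zero element of $\gr_{-1}L$ is $\id\otimes\der$ for a non-zero constant vector field $\der$. It maps $\gr_2I$ onto $\gr_1I$, so that (N3) holds for any $\phi\ne0$.

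If $m=0$, then $I=S$ is non-classical, and we use the filtration in (F1). As $\gr S\subseteq\Der\fg$, the centralizer of $\fg$ in $\gr S$ is zero, which gives (N1). Every derivation $D$ of $\gr S$ preserves $\fg$, the last term of the derived series. If $D$ vanishes on $\fg$, then $D(\gr S)$ centralizes $\fg$, and so $D=0$. Therefore $\gr_iL$ embeds into $\fd_i$ for every $i$. Now (N2) and (N3) follow from Lemma~\ref{graded}, after extending $\phi$ to $\gr_1S$.
\end{proof}

\section{The blocks of a restricted Lie algebra}

We call a restricted Lie algebra $L$ \emph{almost classical} if
$$S_1\oplus\cdots\oplus S_k\subseteq L\subseteq\Der S_1\oplus\cdots\oplus\Der S_k$$
for classical simple Lie algebras $S_1,\dots,S_k$, where $k=0$ is allowed. Recall that $\Der S_i$ is the Lie algebra of the corresponding adjoint group. It equals $S_i$ unless $S_i=\mathfrak{psl}_n$ with $p\mid n$, in which case it is $\mathfrak{pgl}_n$. In particular, $[L,L]=\bigoplus_iS_i$. The Steinberg module of the product of the adjoint groups is projective for $u(\bigoplus_i\Der S_i)$ and irreducible for $\bigoplus_iS_i$ (see \cite[II.3.15 and II.10.2]{Ja}). Hence it is a projective irreducible $u(L)$-module, and $u(L)$ has more than one block if $L\ne0$.

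Now let $L$ be an arbitrary restricted Lie algebra. Its chief factors are understood to be those of the underlying ordinary Lie algebra. Let $F(L)$ be the intersection of the centralizers of all chief factors, that is, the nilradical of $L$. Let $F^*(L)$ be the intersection of the centralizers of those chief factors that are not classical simple. Both are $p$-ideals, and by the Jordan--H\"older theorem both can be computed from any one chief series. We set
$$G(L):=F^*(L)/F(L)\,.$$

\begin{lem}\label{section}
Let $L$ be a restricted Lie algebra in characteristic $p>3$.
\begin{enumerate}
\item $G(L)$ is almost classical.
\item $F(L)$ is contained in a term of the upper central series of $F^*(L)$.
\item $G(L)\ne0$ if and only if $L$ has an ideal $K$ such that $K/C(K)$ is classical simple.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $S_i=I_i/J_i$ be the classical factors in a chief series, numbered from the top, and let $\rho\colon L\to\bigoplus_i\Der S_i$ be the action on them. Then $G(L)\cong\rho(F^*(L))$. The algebra $\rho([I_i,I_i])$ lies in $\bigoplus_{j\ge i}S_j$ and projects onto $S_i$. By descending induction on $i$, $\rho(L)$ contains every $S_i$. If the ideal $\rho(F^*(L))$ has non-zero projection to $\Der S_i$, then it contains $[\rho(F^*(L)),S_i]=S_i$. The assertion follows by omitting the remaining indices.

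(2): The chief factors of $L$ below $F(L)$ are abelian, and so are centralized by $F^*(L)$.

(3): If $K$ is such an ideal, then a chief series through $C(K)$ and $K$ shows that $K\subseteq F^*(L)$ and $K\not\subseteq F(L)$. Conversely, suppose that $S_i\subseteq G(L)$. Let $K$ be the last term of the derived series of the preimage of $S_i$ in $F^*(L)$. This is a perfect ideal of $L$. By (2) it acts on $F(L)$ through a nilpotent Lie algebra, hence trivially. So $K\cap F(L)$ is central in $K$, with quotient $S_i$.
\end{proof}

Denote by $T(L)$ the \emph{central torus} of $L$, that is, the unique maximal torus of $C(L)$. Thus $T(L)=0$ means that $C(L)$ is $p$-nilpotent or, equivalently, contains no non-zero toral element. A semisimple element $t$ with $(\ad t)^2=0$ is central, and semisimple elements lift along surjections. It follows that
\begin{equation}\label{torus}
T(I)\subseteq T(L)\ \mbox{ for every $p$-ideal $I$}\,,\qquad T(L/T(L))=0\,,\qquad T(L/C(L))=0\,.
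\end{equation}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $L$ be a finite-dimensional restricted Lie algebra over an algebraically closed field of characteristic $p>3$. Every irreducible restricted $L$-module $V$ with $T(L)V=0$ is annihilated by $F(L)$, and as a $G(L)$-module it belongs to a single block. Assigning this block to the block of $V$ defines a bijection from the blocks of $u(L)$ annihilated by $T(L)$ onto the blocks of $u(G(L))$.
\end{thm}

\begin{proof}
As $u(T(L))$ is central and semisimple, the product of the blocks annihilated by $T(L)$ is $u(L/T(L))$. Passing to $L/T(L)$ replaces $F(L)$ and $F^*(L)$ by their images and does not change $G(L)$. By \eqref{torus} we may therefore assume that $T(L)=0$.

We first show that $B:=B(L)$ lies in $F^*(L)$. Let $0=Z_0\subseteq Z_1\subseteq\cdots\subseteq Z_s=Z_{s+1}$ be the upper central series of $B$. Its terms are $p$-ideals of $L$, and by \eqref{torus} each $Z_{j+1}/Z_j$ is $p$-nilpotent. Lemma~\ref{basic}(1) gives $B(B)=B$, and then Lemma~\ref{basic}(3) gives $B(B/Z_j)=B/Z_j$ for every $j$. So $\overline B:=B/Z_s$ has trivial center and satisfies $B(\overline B)=\overline B$.

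By Theorem~\ref{minimal}, a non-classical minimal ideal of $\overline B$ would be central. Hence the minimal ideals $S_1,\dots,S_k$ of $\overline B$ are all classical simple. The centralizer of their sum is an ideal containing none of them, and so is zero. Thus $\overline B$ is almost classical, and $[\overline B,\overline B]=\bigoplus_iS_i$. Being a perfect ideal, each $S_i$ is stable under all derivations of $\overline B$, and in particular under $L$. Consequently, the chain
$$0\subseteq Z_1\subseteq\cdots\subseteq Z_s\subseteq[B,B]+Z_s\subseteq B\subseteq L$$
can be refined to a chief series of $L$ in which the $S_i$ occur as factors and all other factors are centralized by $B$. This proves that $B\subseteq F^*(L)$.

According to Lemma~\ref{basic}(1), $u(L)$ and $u(F^*(L))$ have the same central idempotents. The ideal $F(L)$ acts nilpotently on $L$ and $C(L)$ is $p$-nilpotent, so $F(L)$ is $p$-nilpotent. It therefore annihilates every irreducible restricted $L$-module. By Lemma~\ref{section}(2) and repeated use of Lemma~\ref{basic}(3), the map $u(F^*(L))\to u(G(L))$ is bijective on central idempotents. A block idempotent of $u(L)$ acts on an irreducible module in the same way as its image in $u(G(L))$, and the theorem follows.
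\end{proof}

\noindent{\bf Remark.} The blocks of $u(G(L))$ can be listed explicitly. If no $S_i$ is $\mathfrak{psl}_n$ with $p\mid n$, then $G(L)$ is the Lie algebra of a simply connected semisimple group. In general, replace each $\mathfrak{pgl}_n$ with $p\mid n$ by $\mathfrak{gl}_n$. The preimage of $G(L)$ is then defined by $\F_p$-linear conditions on the traces, and so is the Lie algebra of a connected reductive group with simply connected derived group. Its blocks correspond to the dot-orbits of the Weyl group on the weight lattice modulo $p$ (see \cite[II.9.22]{Ja}). Those of $G(L)$ correspond to the orbits of the weights that vanish on the added central torus.
\vspace{.3cm}

The counterpart of Harris' theorem is now immediate.

\begin{thm}\label{single}
For a finite-dimensional restricted Lie algebra $L$ over an algebraically closed field of characteristic $p>3$, the following statements are equivalent:
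\begin{enumerate}
\item $u(L)$ has a single block.
\item Every irreducible restricted $L$-module is a composition factor of the projective cover of the trivial module.
\item The Cartan matrix of $u(L)$ has rank one.
\item $L$ has no non-zero central toral element and no ideal $K$ such that $K/C(K)$ is a classical simple Lie algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (1), (2), and (3) are equivalent by Theorem~\ref{cartan}. If $T(L)\ne0$, then $u(T(L))$ contains non-trivial idempotents, so that both (1) and (4) fail. If $T(L)=0$, then by Theorem~\ref{main} statement (1) holds exactly when $u(G(L))$ has a single block. As $G(L)$ is almost classical, this means that $G(L)=0$, and Lemma~\ref{section}(3) completes the proof.
\end{proof}

More generally, Theorems~\ref{cartan} and \ref{main} show that an irreducible restricted module occurs in the projective cover of the trivial module if and only if it is annihilated by $T(L)$ and lies in the principal block of $G(L)$. At the other extreme, we obtain a criterion for the existence of blocks that are simple algebras.

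\begin{cor}\label{steinberg}
Let $L$ be a restricted Lie algebra in characteristic $p>3$ with $T(L)=0$. Then $u(L)$ has a projective irreducible module if and only if $L$ is almost classical.
\end{cor}

\begin{proof}
One implication was noted at the beginning of this section. Conversely, let $V$ be projective and irreducible, with block idempotent $e$. If a $p$-ideal $I$ annihilates $V$, then the trivial $u(I)$-module is projective. By Hochschild's theorem \cite{Ho}, $I$ is a torus, and so $I=0$ by \eqref{torus}. In particular, $F(L)=0$, and $F^*(L)$ is almost classical.

Put $E:=[F^*(L),F^*(L)]$ and $C:=C_L(E)$. Then $C\cap F^*(L)=0$, so $u(F^*(L))$ embeds into $u(L/C)$. Since $e\in u(F^*(L))$ by the proof of Theorem~\ref{main}, the ideal $eu(L)C$ of the simple algebra $eu(L)$ is proper, and hence zero. Therefore $C$ annihilates $V$, so that $C=0$ and $E\subseteq L\subseteq\Der E$.
\end{proof}

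For simple Lie algebras, graded or not, these results read as follows.

\begin{cor}\label{simple}
Let $S$ be a simple Lie algebra in characteristic $p>3$, and let $L$ be a $p$-subalgebra of $\Der S$ containing $S$, for example the minimal $p$-envelope of $S$. If $S$ is classical, then $u(L)$ has a projective irreducible module and more than one block. Otherwise $u(L)$ has a single block, a Cartan matrix of rank one, and no projective irreducible module.
\end{cor}

\begin{proof}
The classical case was discussed above. If $S$ is not classical, then $C(L)$ and $F^*(L)$ are contained in $C_L(S)=0$. Now apply Lemma~\ref{section}(3), Theorem~\ref{single}, and Corollary~\ref{steinberg}.
\end{proof}

\noindent{\bf Remark.} Let $\chi$ be a linear form on $L$, and equip $\widetilde L:=L\oplus\F z$, with $z$ central, with the $p$-map $(x+cz)^{[p]}:=x^{[p]}+(\chi(x)+c)^pz$. Then $z$ is toral, and $u(L,\chi)\cong u(\widetilde L)/(z-1)$ is a direct factor of $u(\widetilde L)$. Describing the blocks not covered by Theorem~\ref{main} would therefore include describing the blocks of all reduced enveloping algebras. Theorem~\ref{cartan} applies to them, but we do not have a parametrization. Sections~1--3 are valid in every prime characteristic, and it would be interesting to know the correct form of Theorem~\ref{single} for $p=2$ and $p=3$.

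\end{document}
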